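\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ft}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\boldsymbol{\delta}}
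\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title[]{Zeta functions satisfying the Riemann hypothesis with prescribed zero statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a general Dirichlet series, absolutely convergent in a half-plane, that satisfies Riemann's functional equation and the Riemann hypothesis, and whose zeros obey the Montgomery--Odlyzko GUE law. The law holds for correlations of every order, with no restriction on Fourier support. More generally, every stationary point process of intensity one with finite moments is the local limit of the zeros of such a series. Equivalently, a Guinand--Weil formula with real nodes, unit masses and a locally finite spectrum of finite exponential growth imposes no constraint on the local statistics of its nodes. The main obstacle is the phase of the gamma factor. We split this phase into many pieces of small Fourier norm by the Chinese remainder theorem, and absorb the pieces into fluctuations of the zero density that vanish in the limit.
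\end{abstract}

\maketitle

\section{Introduction}

A Fourier summation pair on a strip (FS-pair), in the sense of Vedana \cite{V}, consists of a measure $\mu$ on a horizontal strip and a countably supported function $a$ on $\R$ such that $\sum_\la a(\la)\p(\la)=\int\ft\p\dd\mu$ for all $\p\in C_c^\infty(\R)$. Here and below
\[
e(x):=e^{2\pi ix},\qquad \ft\p(z):=\int_\R\p(x)e(-xz)\dd x.
\]
Extending \cite{GV}, Vedana characterized these pairs by meromorphic generating functions. His main hypothesis on $a$ is \textbf{finite exponential growth}: $\sum_\la|a(\la)|e^{-c|\la|}<\infty$ for some $c$.

The motivating example is the Guinand--Weil explicit formula. Put $\Gamma_\R(s):=\pi^{-s/2}\Gamma(s/2)$ and $\theta(t):=\Im\log\Gamma_\R(1/2+it)$, and consider identities of the form
\begin{equation}\label{eq:explicit}
\sum_{\la}a(\la)\p(\la)=\frac d\pi\int_\R\ft\p(t)\theta'(t)\dd t+\int\ft\p\dd\eta-\sum_{\ga\in\cZ}\ft\p(\ga),\qquad\p\in C_c^\infty(\R).
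\end{equation}
For the Riemann zeta function we have $d=1$ and $\eta=\del_{i/2}+\del_{-i/2}$, the numbers $1/2+i\ga$ are the non-trivial zeros, and $a$ is carried by the prime powers.

There are two central conjectures about this set $\cZ$. The Riemann hypothesis says that it is real, which makes it a quasicrystal in the sense of Dyson \cite{Dy}. Dyson proposed to approach the hypothesis by classifying such objects. The Montgomery--Odlyzko law \cite{Mo,Od} says that $\cZ$ looks locally like the spectrum of a large random Hermitian matrix. The first conjecture describes a perfectly ordered set, and the second a random one. To our knowledge, no solution of \eqref{eq:explicit} has been shown to have both properties. More generally, any classification has to answer the question of which local statistics a real solution of \eqref{eq:explicit} can have.

We prove that all of them occur, with a locally finite spectrum and with finite exponential growth. The growth condition is what turns \eqref{eq:explicit} into an absolutely convergent Dirichlet series, and it is the source of the difficulty.

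The closest earlier work is that of Alon and Vinzant \cite{AV} on Fourier quasicrystals with integer masses. These have bounded density and no gamma factor. They were constructed by Kurasov and Sarnak \cite{KS} and classified in \cite{OU,ACV}; see \cite{AK,W} for recent results in higher dimensions. Alon and Vinzant showed that each of them has a gap distribution, and obtained Poisson and random matrix gap laws as limits along sequences of quasicrystals. Over function fields, Katz and Sarnak \cite{KaS} also obtain the random matrix law as a limit along families. For a single $L$-function over $\mathbb Q$, the correlations are known only for test functions of restricted Fourier support \cite{Mo,RS}, and this information does not determine the law \cite{LR}. The stochastic zeta function of \cite{CNN} has the sine process as its zero set, but it is a model for the scaling limit and comes with no Dirichlet series or gamma factor.

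General Dirichlet series with Riemann's functional equation were studied in \cite{KM}, and they are known to be abundant \cite{Kn}, as are crystalline measures on sufficiently dense sets \cite{KNS}. Those constructions are linear and do not locate the zeros.

Two ideas in our proof are borrowed. Lemma \ref{lem:correction} rests on Beurling's balayage \cite{Be}. The splitting of digits into blocks of doubling length in Lemma \ref{lem:split} is the device behind the ``bit-burst'' algorithms of Brent \cite{Br} and the Chudnovskys \cite{CC}.

\section{Main results}

\subsection*{Local statistics}
A \textbf{local statistic} is a function of a locally finite multiset $X\subset\R$ of the form
\[
\Psi(X)=G\Big(\sum_{x\in X}\p(x)\Big),
\]
where $\p\in C_c(\R)$ is real and $G$ is continuous with polynomial growth. A point process $\cX$ on $\R$ is \textbf{normalized} if it is stationary, has intensity one, and $\#(\cX\cap[0,1])$ has finite moments of all orders. We fix an integer $d\geq1$ and set
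\[
\sigma_d:=\max\Big\{1,\frac12+\frac{25}d\Big\},\qquad \kappa:=2\pi\Big(\sigma_d-\frac12\Big)=\max\Big\{\pi,\frac{50\pi}d\Big\}.
\]

\begin{definition}
A locally finite set $\cZ\subset\R$ \textbf{follows} $\cX$ if, for every local statistic $\Psi$,
\begin{equation}\label{eq:follows}
\lim_{T\to\infty}\frac1T\int_2^T\Psi\Big(\frac{d\log t}{2\pi}(\cZ-t)\Big)\dd t=\E\Psi(\cX).
\end{equation}
\end{definition}

This includes convergence in distribution of the rescaled sets and convergence of all correlation measures.

\begin{theorem}[Zeta functions with prescribed statistics]\label{thm:zeta}
Let $\cX$ be a normalized point process. There is a Dirichlet series
\[
Z(s)=\sum_{n\geq1}\frac{A_n}{q_n^{s}},\qquad 1=q_1<q_2<\cdots\to\infty,\quad A_1=1,\quad A_n\in\R,
\]
absolutely convergent for $\Re s>\sigma_d$, with the following properties.
\begin{itemize}
\item[i)] The function $\Xi(s):=s(s-1)\Gamma_\R(s)^dZ(s)$ is entire of order one and satisfies $\Xi(s)=\Xi(1-s)$. The only singularity of $Z$ is a simple pole at $s=1$.
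\item[ii)] All zeros of $\Xi$ are simple and lie on $\Re s=1/2$. The number of ordinates in $(0,T]$ is $N(T)=\frac d\pi\theta(T)+O(\sqrt{\log T})$.
\item[iii)] The set of ordinates follows $\cX$.
\end{itemize}
\end{theorem}

For $d=1$ the functional equation is exactly Riemann's. Taking $\cX$ to be the sine process gives the following.

\begin{corollary}\label{cor:GUE}
There is a general Dirichlet series, absolutely convergent in a half-plane, that satisfies Riemann's functional equation and the Riemann hypothesis, and whose ordinates satisfy, for all $n\geq2$ and $f\in C_c(\R^{n-1})$,
\begin{multline*}
\lim_{T\to\infty}\frac1{N(T)}\sum_{\substack{0<\ga_1,\dots,\ga_n\leq T\\ \text{distinct}}}f\Big(\frac{\log T}{2\pi}(\ga_2-\ga_1),\dots,\frac{\log T}{2\pi}(\ga_n-\ga_1)\Big)\\
=\int_{\R^{n-1}}f(x_2,\dots,x_n)\det\Big[\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}\Big]_{i,j\leq n}\dd x_2\cdots\mathrm dx_n,\qquad x_1:=0.
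\end{multline*}
\end{corollary}

The case $n=2$ is Montgomery's pair correlation conjecture for this series. Other choices of $\cX$ give Poisson statistics, the orthogonal and symplectic laws, and the alternative hypothesis process of \cite{LR}. We deduce Theorem \ref{thm:zeta} from a statement about FS-pairs.

\begin{theorem}[FS-pairs with prescribed statistics]\label{thm:FS}
Let $\cX$ be a normalized point process. Let $\eta$ be a finitely supported real measure on $\{0<|\Im z|\leq1/2\}$, invariant under $z\mapsto-z$ and $z\mapsto\ov z$. Then \eqref{eq:explicit} holds for some set $\cZ=-\cZ\subset\R\setminus\{0\}$ and some real even function $a$ such that
\begin{itemize}
\item[i)] $a$ has locally finite support, $a(0)=0$, and $\sum_\la|a(\la)|e^{-c|\la|}<\infty$ for every $c>\kappa$;
\item[ii)] $\#(\cZ\cap(0,T])=\frac d\pi\theta(T)+O(\sqrt{\log T})$, and $\cZ$ follows $\cX$.
\end{itemize}
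\end{theorem}

\begin{remark}
These results say nothing about $\zeta$ itself. The $q_n$ are not integers, and by Hamburger's theorem \cite{Ha} they cannot all be integers when $d=1$, unless $Z=\zeta$. We make no claim on the signs of $A_n$ or $a(\la)$. The constant $25$ is not optimized. For $d\geq50$ the series converges absolutely in the classical half-plane $\Re s>1$.
\end{remark}

We now describe the proof informally. Any normalized process can be approximated by a periodic pattern with a long period $P$. The obvious attempt is to repeat the pattern along the Gram points, where $\theta(t)\in\pi\Z$. At height $T$, the counting function then contains the oscillation $e^{2i\theta(t)/P}$. Its Fourier transform has mass about $\sqrt T$ near the frequency $\log T/(2\pi P)$. So the abscissa of absolute convergence grows like $P/2$, and we cannot let $P\to\infty$.

To avoid this we first cancel $\theta/\pi$ modulo one. Up to a linear function, it is congruent to a sum of many terms $\om_v(t)$, and any function of a few of these terms has small Fourier norm. We add to the counting function a wave that equals $\sum_v\om_v$ for the most part, but has no low frequencies. Its derivative is typically tiny, so it does not affect the statistics. Products of polynomial cutoffs keep the density positive even at atypical heights. The phase that remains has small Fourier norm, and the pattern can be attached to it. Finally, a fixed point argument makes the spectrum discrete.

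The paper is organized as follows. Section \ref{sec:zeta} derives Theorem \ref{thm:zeta} and Corollary \ref{cor:GUE} from Theorem \ref{thm:FS}. Section \ref{sec:prep} constructs a periodic model and splits the phase of the gamma factor. Theorem \ref{thm:FS} is proved in Section \ref{sec:proof}.

\section{From the explicit formula to the zeta function}\label{sec:zeta}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
Apply Theorem \ref{thm:FS} with $\eta=\del_{i/2}+\del_{-i/2}$, and let $\mu$ be the measure on the right of \eqref{eq:explicit}. It is real, even and invariant under conjugation, and $\int(1+|t|^2)^{-1}\dd|\mu|(t)<\infty$. For such a measure and a real even $a$ of finite exponential growth, \cite[Theorem 1]{V} states that
\[
\frac{a(0)}2+\sum_{\la>0}a(\la)e(\la w)=\frac1{2\pi i}\int\frac{1+tw}{t-w}\,\frac{\mathrm d\mu(t)}{1+t^2}+iC
\]
for large $\Im w$, with $C\in\R$. Take $w=iz$ with $z>0$ large. Since $\mu$ is even, the kernel may be replaced by its even part $w/(t^2-w^2)$. Comparing real parts,
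\begin{equation}\label{eq:gen}
2\pi\sum_{\la>0}a(\la)e^{-2\pi\la z}=\int\frac z{t^2+z^2}\dd\mu(t).
\end{equation}
Put $s=1/2+z$ and
\[
\Xi(s):=C'\prod_{0<\ga\in\cZ}\Big(1+\frac{z^2}{\ga^2}\Big),\qquad Z(s):=\frac{\Xi(s)}{s(s-1)\Gamma_\R(s)^d},
\]
with a real constant $C'\neq0$. Properties i)--iii) follow from Theorem \ref{thm:FS}.

We have $\theta'(t)=\Re(\Gamma_\R'/\Gamma_\R)(1/2+it)$. By the Poisson integral formula, the right side of \eqref{eq:gen} is therefore
\[
d\,\frac{\Gamma_\R'}{\Gamma_\R}(s)+\frac1s+\frac1{s-1}-\frac{\Xi'}{\Xi}(s)=-\frac{Z'}Z(s).
\]
Integrating, we find for a suitable $C'$ that
\[
Z(s)=\exp\Big(\sum_{\la>0}\frac{a(\la)}\la e^{-2\pi\la(s-1/2)}\Big).
\]
The sum converges absolutely for $\Re s>\sigma_d$. Its frequencies are positive and locally finite, so they generate a locally finite semigroup. Expanding the exponential gives the Dirichlet series.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GUE}]
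The sine process is normalized, and its correlation functions are the determinants in the statement. By polarization, inclusion--exclusion and uniform approximation, \eqref{eq:follows} extends to sums of any $F\in C_c(\R^n)$ over distinct $n$-tuples. Take $F=g(x_1)f(x_2-x_1,\dots,x_n-x_1)$ with $\int g=1$ and integrate in $t$ first. Each tuple then receives the weight $(2\pi+o(1))/\log\ga_1$. Tuples with $\ga_1\leq T/\log^2T$ are negligible, by the same convergence applied to a majorant of $|F|$. For the others, $\log\ga_1\sim\log T$.
\end{proof}

\section{Preparatory results}\label{sec:prep}

Throughout, $K$ is a fixed real even Schwartz function such that $\ft K=1$ on $[-\frac1{10},\frac1{10}]$ and $\ft K=0$ outside $[-\frac15,\frac15]$.

\subsection{Periodic configurations}
For a positive integer $\Pi$, a \textbf{$\Pi$-configuration} is a strictly increasing sequence $X=(x_n)_{n\in\Z}$ with $x_{n+\Pi}=x_n+\Pi$. Its counting function is $N_X(x):=\max\{n:x_n\leq x\}$. The periodic function $N_X(x)-x$ has Fourier coefficients
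\begin{equation}\label{eq:coeff}
c_0(X)=-\frac12-\frac1\Pi\sum_{n=1}^\Pi(x_n-n),\qquad c_\xi(X)=\frac1{2\pi i\xi\Pi}\sum_{n=1}^\Pi e(-\xi x_n)\quad\Big(0\neq\xi\in\frac1\Pi\Z\Big).
\end{equation}
For a local statistic we write $\ov\Psi(X):=\Pi^{-1}\int_0^\Pi\Psi(X-x)\dd x$.

\begin{lemma}\label{lem:pattern}
Let $\cX$ be normalized, let $\cF$ be a finite set of local statistics, and let $\ep>0$. For some $P$ there is a $P$-configuration $Y$ with $|\ov\Psi(Y)-\E\Psi(\cX)|\leq\ep$ for all $\Psi\in\cF$.
\end{lemma}

\begin{proof}
Fix a large integer $H$ and place $n$ independent copies of $\cX\cap[0,H)$ side by side. Away from the junctions, $\Psi$ has mean $\E\Psi(\cX)$. Near the junctions, $|\Psi|$ has mean bounded independently of $H$, by the moment assumption. By the law of large numbers, as $n\to\infty$ the average of $\Psi$ tends almost surely to $\E\Psi(\cX)+O(1/H)$, and the number of points is $nH+o(n)$.

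Append an interval of integer length $o(n)$, either empty or filled with points at spacing $1/2$, so that the number of points equals the total length. Extend periodically. This changes the averages by $o(1)$. Finally, separate coincident points by a very small displacement.
\end{proof}

The next lemma turns an approximate match of low frequencies into an exact one. It is essential that its constants do not depend on the period.

\begin{lemma}\label{lem:correction}
Given $\rho,C_0>0$, there are $\ep_0,C_1>0$ with the following property. Let $X$ be a $\Pi$-configuration with gaps at least $\rho$, having at least $H/2-C_0$ points in every interval of length $H$. Let $\cT$ be a smooth real $\Pi$-periodic function such that
\[
g:=K*(N_X-x-\cT)\quad\text{satisfies}\quad\|g\|_\infty\leq\ep_0.
\]
Then there is a $\Pi$-configuration $X^*$ with $\sup_n|x_n^*-x_n|\leq C_1\|g\|_\infty$ such that $c_\xi(X^*)$ equals the Fourier coefficient of $\cT$ at $\xi$ for all $|\xi|\leq\frac1{10}$. If $X$ and $\cT$ depend smoothly on a parameter in a compact box, then $X^*$ can be chosen to depend smoothly on it.
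\end{lemma}

\begin{proof}
All constants depend only on $\rho$ and $C_0$. First, every Schwartz function $f$ with spectrum in $[-\frac15,\frac15]$ satisfies $\|f\|_\infty\leq C\sup_n|f(x_n)|$. Otherwise, translating and passing to a limit, we would obtain a nonzero entire function of exponential type at most $2\pi/5$, bounded on $\R$, with at least $r-O(1)$ zeros in $[-r,r]$. Jensen's formula would then give $1\leq4/5$.

By the Hahn--Banach theorem, for each $z\in\Z$ there are real $b_n(z)$ with $\sum_n|b_n(z)|\leq C$ and $f(z)=\sum_nb_n(z)f(x_n)$ for all such $f$. We may take $b_{n+\Pi}(z+\Pi)=b_n(z)$. Fix a real Schwartz function $\phi$ with $\phi(0)=1$ and spectrum in $[-\frac1{10},\frac1{10}]$. Then
\[
e(-\xi z)=\sum_nb_n(z)\phi(x_n-z)e(-\xi x_n),\qquad|\xi|\leq\tfrac1{10}.
\]
For a real $\Pi$-periodic $q$ with spectrum in $[-\frac15,\frac15]$, put
\[
(\mathcal Bq)_n:=\sum_{z\in\Z}q(z)b_n(z)\phi(x_n-z).
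\]
The linear map $\mathcal B$ is bounded in the supremum norms, say by $C'$. Moreover,
\begin{equation}\label{eq:balayage}
\textstyle\sum_n(\mathcal Bq)_n\del_{x_n}\text{ and }q\text{ have the same Fourier coefficients for }|\xi|\leq\frac1{10}.
\end{equation}
Condition \eqref{eq:balayage} is a finite system of linear equations for $\mathcal B$. It has full rank, and it depends smoothly on the parameter. So each solution extends locally to a smooth family of solutions. A partition of unity gives a global smooth family with $\|\mathcal B\|\leq2C'$.

For a small $\Pi$-periodic sequence $v$, we have $K*N_{X+v}=K*(N_X-\sum_nv_n\del_{x_n})+Q(v)$, where
\[
Q(v)(x)=\sum_n\int_0^{v_n}\big(K(x-x_n)-K(x-x_n-z)\big)\dd z.
\]
Here $Q(0)=0$, and the derivative of $Q$ at $v$ has norm $O(\|v\|_\infty)$. Hence, for small $\ep_0$, the map $v\mapsto\mathcal B(g+Q(v))$ is a contraction of the ball $\|v\|_\infty\leq4C'\|g\|_\infty$. Its fixed point is smooth in the parameter, by the implicit function theorem. By \eqref{eq:balayage}, $X^*:=X+v$ has the required coefficients.
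\end{proof}

\subsection{The periodic model}
Let $V$ be a finite set with weights $m_v>0$. Put $m(A):=\sum_{v\in A}m_v$ and $\Omega:=[-\frac12,\frac12]^V$. A function $g$ on $\Omega$ has \textbf{size} at most $\delta$ if it is a sum of functions, each depending only on the variables in some set $A$ with $m(A)\leq\delta$. Sizes are subadditive under multiplication. Every $g$ decomposes as
\begin{equation}\label{eq:mobius}
g=\sum_{A\subset V}g_A,\qquad g_A(\om):=\sum_{A'\subset A}(-1)^{\#(A\setminus A')}g(\om\mathbf 1_{A'}),
\end{equation}
and $g$ has size at most $\delta$ exactly when $g_A=0$ for all $A$ with $m(A)>\delta$. In particular, a bound on the size is preserved by integration over a parameter.

For $0<|\xi|\leq\frac1{10}$, let $\delta(\xi)\in(0,\frac1{10})$ be the solution of $\delta\log(1/\delta)=|\xi|$. It increases with $|\xi|$.

In the following proposition, the mean of the counting function involves all the variables, while each low Fourier coefficient involves only a few at a time.

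\begin{proposition}\label{prop:model}
Let $Y$ be a $P$-configuration with smallest gap $\rho$, let $\cF$ be a finite set of local statistics, and let $\ep>0$. There are a weighted set $V$ with $m(V)\geq3$, an integer $\Pi\geq10$, a number $y_0>0$, and a smooth family of $\Pi$-configurations
\[
X(\tau,y,\om),\qquad0\leq\tau\leq1,\quad|y|\leq y_0,\quad\om\in\Omega,
\]
with gaps at least $\rho/3$, such that:
\begin{itemize}
\item[i)] $c_0(X)=y-\sum_v\om_v-\frac12$, and $N_X(x)=\lfloor x+y-\sum_v\om_v\rfloor$ when $\tau\leq\frac14$;
\item[ii)] for $0<|\xi|\leq\frac1{10}$, the coefficient $c_\xi(X)$ does not depend on $y$, and for each $\tau$ it has size at most $\delta(\xi)$;
\item[iii)] $\displaystyle\sum_{\Psi\in\cF}\int_\Omega\big|\ov\Psi(X(1,0,\om))-\ov\Psi(Y)\big|\dd\om\leq\ep$.
\end{itemize}
\end{proposition}

\begin{proof}
After a translation, $Y=(n+r_n)$ with $\sum_{n=1}^Pr_n=0$. For $0\leq w\leq1$, the configuration $(n+wr_n)$ has gaps at least $\rho$. Write its counting function as $\lfloor x\rfloor+\Lambda(w,x)$. By \eqref{eq:coeff}, $\Lambda(w,\cdot)$ has mean zero, and its Fourier coefficient $\Lambda_k(w)$ at $k/P$ is smooth in $w$, with $\Lambda_k(0)=0$.

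Let $\ep_1$ be small in terms of $Y,\cF,\ep$, and put $\delta_0:=\frac12\delta(\frac1{10P})$. Fix the following smooth real functions:
\begin{itemize}
\item a step $0\leq\chi\leq1$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$;
\item a $1$-periodic $0\leq\chi_0\leq1$, vanishing near $\Z$ and equal to $1$ outside a set of density $\ep_1$;
\item a $1$-periodic $h$ of mean zero, and a $1$-periodic $0\leq h_1\leq1$ of mean at most $\ep_1\delta_0$, such that $h_1=1$ wherever $h\neq1$.
\end{itemize}
Fix an integer $A_0\geq4\|h'\|_\infty$. The last parameter is a large integer $j_0$. In this proof, $o(1)$ refers to $j_0\to\infty$ and is uniform in all the variables.

\subsubsection*{Step 1: The variables}
For $j\geq j_0$ put
\[
M_j:=(j!)^5,\qquad\al_j:=\frac1{A_0M_j},\qquad\mu_j:=\frac{\al_j}{20j\log j}.
\]
Level $j$ consists of $M_j$ variables of weight $\mu_j$. Its total weight is $1/(20A_0j\log j)$, and the sum of these weights diverges. So we can let $V$ be the union of the levels $j_0\leq j\leq J$, with $3\leq m(V)\leq4$. Put $\Pi:=PA_0M_J$.

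Let $\ov\om_j\in[-\frac12,\frac12]$ be the average of the variables of level $j$. With all indices between $j_0$ and $J$, define
\[
g_j:=\prod_{i>j}(1-\ov\om_i^2)^{i^4},\qquad u:=\prod_j(1-\ov\om_j^2)^{M_j/j^2},\qquad S(x):=\sum_jg_jM_j\ov\om_j\,h(\al_jx).
\]
We need four facts about these functions.

\emph{(a) Sizes.} Since $\mu_i\leq i^{-5}\mu_{i-1}$, the size of $g_j\ov\om_j$ is at most $\mu_j+\sum_{i>j}2i^4\mu_i\leq2\mu_j$. This is at most $\delta(\al_j)$, because $\log(1/(2\mu_j))\leq10j\log j$. As $h$ has mean zero, level $j$ contributes only to frequencies $|\xi|\geq\al_j$. Hence the Fourier coefficient of $S$ at $\xi$ has size at most $\delta(\xi)$ for $0<|\xi|\leq\frac1{10}$, and $S$ has mean zero. The size of $u$ is at most $\sum_j2M_j\mu_j/j^2=o(1)$.

\emph{(b) Bounds for every $\om$.} Let $q_j:=1-(1-\ov\om_j^2)^{j^4}$. If $|\ov\om_j|\geq j^{-2}$, then $q_j\geq1-1/e\geq|\ov\om_j|$. So $|\ov\om_j|\leq q_j+j^{-2}$ in all cases. The sum $\sum_jg_jq_j$ telescopes and is at most $1$. Thus $\sum_jg_j|\ov\om_j|\leq2$, and
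\[
|S'|\leq\tfrac12,\qquad S''=o(1).
\]

\emph{(c) Typical $\om$.} We have $\int_\Omega\ov\om_j^2\dd\om=1/(12M_j)$. Hence $\int_\Omega(1-u)\dd\om\leq\sum_jj^{-2}=o(1)$.

\emph{(d) Bounds when $u\geq\frac12$.} In this case $\ov\om_j^2\leq j^2/M_j$ for all $j$. Therefore
\[
\sum_j|\ov\om_j|=o(1),\qquad\sum_j(1-g_j)M_j|\ov\om_j|\leq\sum_jj\sqrt{M_j}\sum_{i>j}\frac{i^6}{M_i}=o(1).
\]

\subsubsection*{Step 2: An approximate configuration}
For a constant $f_0\in[0,1]$, chosen in Step 4, put
\begin{align*}
\Phi(x)&:=x+y-\sum_v\om_v+\chi(2\tau)S(x),& f(x)&:=f_0+\sum_jM_j\ov\om_j\big(h(\al_jx)-1\big),\\
U(x)&:=\sum_jM_j\mu_j\,h_1(\al_jx),& z(x)&:=\chi(\tau)\,\chi\Big(1-\frac{U(x)}{2\delta_0}\Big),
\end{align*}
and $w(x):=\chi(u)z(x)\chi_0(f(x))$. For fixed $x$, the number $f(x)$ depends on variables of total weight at most $U(x)$, and $U(x)\leq\delta_0$ wherever $z(x)\neq0$.

By (b), $\frac12\leq\Phi'\leq\frac32$ and $\Phi''=o(1)$. If $w$ is not identically zero, then $\tau,u\geq\frac12$. In that case (d) and the bound $U'=o(1)$ give
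\begin{equation}\label{eq:locked}
\Phi(x)=x+f(x)-f_0+y+o(1),\qquad f'=o(1),\qquad w'=o(1).
\end{equation}

Define $x_n^0$ as the solution of
\[
\Phi(x)-w(x)\,r_{n-\lfloor f(x)\rfloor}=n.
\]
The left side is smooth in $x$ and in the parameters, because $w$ vanishes when $f$ is near an integer. Its derivative in $x$ is $\Phi'+o(1)$. So $X^0=(x_n^0)$ is a smooth family of $\Pi$-configurations with gaps at least $\rho/2$. Since $\Phi(x^0_n)=n+O_Y(1)$, every interval of length $H$ contains at least $H/2-O_Y(1)$ of its points. With $\psi(x):=\lfloor x\rfloor-x+\frac12$, its counting function is
\begin{equation}\label{eq:N0}
N_{X^0}=\Phi-\tfrac12+\psi(\Phi)+\Lambda(w,\Phi-\lfloor f\rfloor).
\end{equation}

\subsubsection*{Step 3: The low frequencies}
Write $\{f\}=f-\lfloor f\rfloor$, and consider the smooth function
\[
G(u,z,f,x):=\sum_{0<|k|\leq P}\Lambda_k\big(\chi(u)z\chi_0(f)\big)\,e\Big(\frac kP\big(x+\{f\}-f_0\big)\Big),\qquad0\leq u,z\leq1.
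\]
Let $y_0>0$ be small in terms of $Y$ and $\ep_1$. Let $G_1$ be a Bernstein polynomial of $G$ in the variable $u$ with $|G_1-G|\leq y_0$. Its degree is independent of $j_0$ and $f_0$, and it vanishes when $z=0$. Substituting $u=u(\om)$, $z=z(x)$ and $f=f(x)$ into $G$ and $G_1$, we obtain functions $W(x)$ and $W_1(x)$. By (a) and Step 2, each value $W_1(x)$ has size at most $\delta_0+o(1)\leq2\delta_0$.

Let $K_P(x):=P^{-1}K(x/P)$, and define
\[
\cT:=y-\sum_v\om_v-\tfrac12+\chi(2\tau)S+W_1-K_P*W_1.
\]
The function $W_1-K_P*W_1$ has no frequencies $|\xi|\leq\frac1{10P}$. By (a) and the choice of $\delta_0$, the Fourier coefficients of $\cT$ therefore have the properties required of $c_\xi(X)$ in i) and ii). We claim that
\begin{equation}\label{eq:match}
\|K*(N_{X^0}-x-\cT)\|_\infty=O_Y(y_0)+o(1).
\end{equation}

By \eqref{eq:N0}, and since $|W_1-W|\leq y_0$, it suffices to estimate
\[
K*\psi(\Phi),\qquad K*\big(\Lambda(w,\Phi-\lfloor f\rfloor)-W\big),\qquad K_P*W
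\]
at an arbitrary point $x_0$. The functions being convolved are $O_Y(1)$, so only bounded neighborhoods of $x_0$ matter.

On such a neighborhood, $\Phi$ is within $o(1)$ of an affine function of slope at least $\frac12$. The composition of $\psi$ with that affine function is annihilated by $K$. So the first term is $o(1)$.

The other two terms vanish if $w\equiv0$. Otherwise \eqref{eq:locked} holds. Near $x_0$, either $w$ vanishes or $\lfloor f\rfloor$ is constant. In both cases $\Lambda(w,\Phi-\lfloor f\rfloor)$ is within $o(1)$, locally in $L^1$, of the $P$-periodic function
\[
x\mapsto\Lambda\big(w(x_0),\,x+\{f(x_0)\}-f_0+y\big).
\]
Also, $W$ is within $O_Y(|y|)+o(1)$ of the part of this function with frequencies $\frac1P\leq|\xi|\leq1$. The remaining part is annihilated by $K$, and this part is annihilated by $K_P$. This proves \eqref{eq:match}.

For small $y_0$ and large $j_0$, Lemma \ref{lem:correction} now gives a smooth family $X$ within $\min\{\ep_1,\rho/12\}$ of $X^0$, with the low coefficients of $\cT$. When $\tau\leq\frac14$, the left side of \eqref{eq:match} is zero, so $X=X^0$ is a translate of $\Z$. This proves i) and ii).

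\subsubsection*{Step 4: The statistics}
Take $\tau=1$ and $y=0$, and let $(x,\om)$ be uniformly distributed in $[0,\Pi]\times\Omega$. By (c), $\chi(u)=1$ with probability $1-o(1)$. The mean of $U$ is at most $4\ep_1\delta_0$, so $z(x)=1$ with probability at least $1-8\ep_1$. By averaging over $f_0$, we can choose it so that $\chi_0(f(x))=1$ with probability at least $1-\ep_1$. Hence $w(x)=1$ with probability at least $1-10\ep_1$.

When $w(x)=1$, \eqref{eq:locked} shows that on $[x-1/\ep_1,x+1/\ep_1]$ the configuration $X$ is within $2\ep_1$ of a translate of $Y$. The mean of $\Psi(X-x')$ over $x'\in[x,x+P]$ is then as close to $\ov\Psi(Y)$ as we wish, if $\ep_1$ is small. For all other $(x,\om)$, this mean is bounded in terms of $\rho$ and $\Psi$. Averaging gives iii).
\end{proof}

\subsection{Splitting the phase of the gamma factor}
Fix a smooth odd function $\Theta$ with $\Theta'>0$ and
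\[
\Theta(t)=\frac d\pi\theta(t)+\frac12\eta(\CC)\qquad\text{for large }t.
\]
From now on $T$ denotes a power of two, and $\ell_T:=\frac d{2\pi}\log T$.

Fix $0<\delta_1\leq\frac1{10}$. Let $\Delta$ be the least power of two with $\Delta\geq T^{\delta_1/2}$, and put $B:=\Delta^2$. Divide $[T,2T)$ into $B$ equal \textbf{pieces}, and each piece into $M:=T/(B\Delta)$ \textbf{cells} of length $\Delta$. In a piece with left endpoint $t_0$, cell $n$ starts at $t_n:=t_0+n\Delta$, for $0\leq n<M$. Put $\ell:=\Theta'(t_0)$. By Stirling's formula, on this piece
\begin{equation}\label{eq:stirling}
\ell=\ell_T+O(1),\qquad\Theta'-\ell\ll\Delta^{-2},\qquad\Theta^{(k)}\ll_kT^{1-k}\quad(k\geq2).
\end{equation}

\begin{lemma}\label{lem:split}
Let $V$ be a weighted set with $m(V)\geq3$, and let $T\to\infty$. For each piece there are functions $\om^0_v:\{0,\dots,M-1\}\to\R/\Z$, $v\in V$, with the following properties.
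\begin{itemize}
\item[i)] On cell $n$ we have $\Theta(t)+\frac12-\ell t+\sum_v\om^0_v(n)=o(1)$ modulo one, uniformly.
\item[ii)] Let $\delta_1\leq\delta\leq\frac1{10}$ and $m(A)\leq\delta$. Then $\{0,\dots,M-1\}$ has a partition into sets $D$ such that every $\om^0_v$ with $v\in A$ is constant on each $D$, and
\[
\sum_D\int_0^1\Big|\sum_{n\in D}e(nx)\Big|\dd x\ll T^{6\delta\log(1/\delta)}.
\]
\end{itemize}
The implied constant may depend on $V$ and $\delta_1$.
\end{lemma}

\begin{proof}
Let $I$ be the least integer with $B^{2^I-1}\geq M$. Then $I=O(1)$ and $B^{2^I}\leq T^2$. For $0\leq i\leq I$ put $B_i:=\min\{M,B^{2^i-1}\}$ and $n_i:=\lfloor nB_i/M\rfloor$. We have
\[
t_n=t_0+T\sum_{i=1}^IY_i,\qquad Y_i:=\frac1B\Big(\frac{n_i}{B_i}-\frac{n_{i-1}}{B_{i-1}}\Big),\qquad0\leq Y_i<B^{-2^{i-1}}.
\]
All the $B_i$ are powers of two. Hence $d_i:=B^{2^i}Y_i$ is a fixed integer combination of $n_i$ and $n_{i-1}$, and $0\leq d_i<B^{2^{i-1}}$.

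The function $Y\mapsto\Theta(t_0+TY)+\frac12-\ell(t_0+TY)$ extends holomorphically to $|Y|\leq\frac12$, where it is $O(T\log T)$. On $0\leq Y\leq1/B$, it differs by $o(1)$ from its Taylor polynomial of degree $\lceil2/\delta_1\rceil$. Substitute $Y=\sum_iY_i$ and expand. This gives $O(1)$ monomials $\prod_iY_i^{k_i}$, with coefficients $O(T\log T)$. For such a monomial, put $H:=\prod_iB^{k_i2^{i-1}}$. Then
\[
\prod_iY_i^{k_i}=H^{-2}\prod_id_i^{k_i},\qquad0\leq\prod_id_i^{k_i}\leq H.
\]
The monomials with $H>T^2$ contribute $o(1)$. Each of the others is a real constant times an integer $\prod_id_i^{k_i}\leq T^2$.

Choose distinct primes $p_v\in[T^{m_v},2T^{m_v}]$, so that $Q:=\prod_vp_v\geq T^3$. Rounding the real constants to multiples of $1/Q$ costs $O(1/T)$. Thus
\[
\Theta(t_n)+\tfrac12-\ell t_n=\frac{\mathcal P(n_1,\dots,n_I)}Q+o(1)
\]
for a polynomial $\mathcal P$ with integer coefficients. Write $1/Q\equiv\sum_vk_v/p_v\pmod1$ with $k_v\in\Z$, and set
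\[
\om_v^0(n):=-\frac{k_v\mathcal P(n_1,\dots,n_I)}{p_v}\pmod1.
\]
By \eqref{eq:stirling}, $\Theta(t)-\ell t$ varies by $O(1/\Delta)$ on a cell. This proves i).

For ii), let $q:=\prod_{v\in A}p_v\ll T^\delta$, and partition according to the vector $(n_i\bmod q)_{i\leq I}$. The number of classes is at most $\prod_i\min\{q,B^{2^i}\}$. The indices with $B^{2^i}\leq T^\delta$ contribute a factor at most $T^{2\delta}$, and there are at most $\log_2(1/\delta)+2$ other indices. So there are $O(T^{\delta(\log_2(1/\delta)+4)})$ classes.

Fixing $n_i\bmod q$ restricts $n$ to an interval modulo $qM/B_i$. The Fourier coefficients of such an interval have absolute sum $O(\log T)$. The indicator of a class is a product of $I$ such periodic indicators and the indicator of $[0,M)$. So each integral in ii) is $O(\log^{I+1}T)$, and ii) follows.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

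It remains to prove Theorem \ref{thm:FS}. We first construct a counting function whose Fourier transform has the right size, but is continuous. Making the spectrum discrete will add a term $R$ to the smooth part of the counting function, so we allow for such a term from the start.

An odd real function $R\in C^1(\R)$ is \textbf{tame} if $|R'|\leq\Theta'/2$ on $\R$ and, for every $T\geq16$, there is a real function $R_T(t)=\int e(\la t)\dd\varrho_T(\la)$ with
\begin{equation}\label{eq:tame}
\begin{gathered}
\int e^{w_T|\la|}\dd|\varrho_T|(\la)\leq\sqrt{\log T},\qquad w_T:=\sqrt{\log\log T},\\
|R-R_T|+|R'-R_T'|\leq T^{-30}\quad\text{on }[-2T,2T].
\end{gathered}
\end{equation}
In particular, $|R(t)|+|R'(t)|\ll\sqrt{\log(|t|+2)}$ with an absolute constant.

In Steps 1--3 we fix $\cF$ and $\ep$. We take $Y$ from Lemma \ref{lem:pattern} and the family $X$ from Proposition \ref{prop:model}, and apply Lemma \ref{lem:split} with $\delta_1:=\delta(1/\Pi)$. Implied constants may depend on these data, but not on $T$ or on the tame function $R$.

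\subsection*{Step 1: The nodes at height $T$}
Fix a piece. For $\beta\in(\R/\Z)^V$, let $\om(n)\in[-\frac12,\frac12)^V$ represent $\om^0(n)+\beta$. Averaging over $\beta$ and using Proposition \ref{prop:model} iii), we can choose $\beta$ so that
\begin{equation}\label{eq:goodbeta}
\frac1M\sum_{n<M}\sum_{\Psi\in\cF}\big|\ov\Psi(X(1,0,\om(n)))-\ov\Psi(Y)\big|\leq\ep.
\end{equation}
Let $\beta_0\in[0,1)$ represent $\sum_v\beta_v$. By Lemma \ref{lem:split} i), on cell $n$ we can write
\[
\Theta(t)+\tfrac12-\ell t-\beta_0=k_n+y(t)-\sum_v\om_v(n),\qquad k_n\in\Z,\quad y(t)=o(1).
\]
Fix $b\in C_c^\infty(0,1)$ with $0\leq b\leq1$, equal to $1$ on an interval of length close to one. On cell $n$ define
\[
\tau(t):=b\Big(\frac{t-t_n}\Delta\Big),\qquad x(t):=\ell t+\beta_0+R(t),\qquad X_t:=X(\tau(t),y(t),\om(n)),
\]
and
\begin{equation}\label{eq:NR}
N_R(t):=k_n+N_{X_t}(x(t)).
\end{equation}
Note that $X_t$ and $k_n$ do not depend on $R$.

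By \eqref{eq:stirling}, the $k$-th derivatives of $\tau$ and $y$ are $O_k(\Delta^{-k})$, whereas $x'(t)\sim\ell_T$. So for large $T$ the function $N_R$ is nondecreasing, with unit jumps. By Proposition \ref{prop:model} i), near the ends of each cell it coincides with
\[
N_R^0(t):=\big\lfloor\Theta(t)+R(t)+\tfrac12\big\rfloor,
\]
so the cells fit together. The same property gives
\begin{equation}\label{eq:error}
N_R(t)-\Theta(t)-R(t)=N_{X_t}(x(t))-x(t)-c_0(X_t).
\end{equation}

\subsection*{Step 2: The statistics}
Let $\cZ$ be the set of jumps of $N_R$. On any bounded window, the set $\frac{d\log t}{2\pi}(\cZ-t)$ has gaps at least $\rho/4$ for large $T$. So each $\Psi\in\cF$ is bounded on these sets, with a bound depending only on $\rho$ and $\Psi$.

If $\tau=1$ on $[t-1,t+1]$, the rescaled set is within $o(1)$ of $X(1,0,\om(n))-x(t)$ on the window. As $t$ runs through a cell, $x(t)$ runs through many periods, at speed $(1+o(1))\ell_T$. Choose $b$ equal to $1$ on a sufficiently long interval. Then \eqref{eq:goodbeta} and Lemma \ref{lem:pattern} show that, for large $T$ and every piece $J$,
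\begin{equation}\label{eq:stats}
\Big|\frac1{|J|}\int_J\Psi\Big(\frac{d\log t}{2\pi}(\cZ-t)\Big)\dd t-\E\Psi(\cX)\Big|\leq4\ep,\qquad\Psi\in\cF.
\end{equation}

\subsection*{Step 3: The Fourier transform of the error term}
Fix a smooth $\vartheta$ supported in $[\frac12,2]$ with $\sum_{j\in\Z}\vartheta(2^{-j}t)=1$ for $t>0$. Put
\[
\cE_T(t):=\vartheta(t/T)\,\psi\big(\Theta(t)+R(t)+\tfrac12\big)+\mathbf 1_{[T,2T)}(t)\big(N_R(t)-N_R^0(t)\big).
\]
This function is bounded. We claim that, for large $T$,
\begin{equation}\label{eq:blocks}
|\ft{\cE_T}(\la)|\leq T^{-10}\ \text{ for }|\la|\leq\sqrt{\log T},\qquad\int_\R|\ft{\cE_T}(\la)|e^{-\kappa|\la|}\dd\la\leq\frac1{\log^2T}.
\end{equation}

Expand $\psi$ and the right side of \eqref{eq:error} in Fourier series. Multiply the coefficient at frequency $\xi$ by $\ft K(\xi/T^{20})$, and replace $R$ by $R_T$. This changes $\cE_T$ by $O(T^{-15})$ at points $t$ farther than $T^{-16}$ from the jumps of $N_R$ and $N_R^0$, and by $O(1)$ elsewhere. The total change in $L^1$ is $O(T^{-14})$.

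Next, cut $\vartheta(t/T)$ into smooth bumps of length $O(\Delta)$ and linearize $\Theta$ on each of them. In a cell, the coefficient of $e(\xi x(t))$ in $N_R-N_R^0$ is $c_\xi(X_t)-c_\xi(X(0,y(t),\om(n)))$, which vanishes near the ends of the cell. By \eqref{eq:coeff} and \eqref{eq:stirling}, the modified function is therefore a sum of $O(T^{21})$ terms
\begin{equation}\label{eq:term}
\al(t)\,e(\xi\ell t)\,e(\xi R_T(t)),\qquad\frac1\Pi\leq|\xi|\leq T^{20},\quad\ell=\ell_T+O(1).
\end{equation}
Here $\al$ is supported on an interval of length $O(\Delta)$, and $\al^{(k)}\ll_k(|\xi|/\Delta)^k$ for all $k\geq0$.

We locate the spectrum of \eqref{eq:term}. All moments of $K$ of positive order vanish. So replacing $\al$ by its convolution with $|\xi|K(|\xi|\,\cdot)$ costs $O_k(\Delta^{1-k})$ in $L^1$, for every $k$. The weighted norm in \eqref{eq:tame} is submultiplicative, so $e(\xi R_T)$ has weighted norm at most $\exp(2\pi|\xi|\sqrt{\log T})$. Hence the part of $e(\xi R_T)$ with frequencies $|\la|>|\xi|\ell_T/4$ is bounded by
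\[
\exp\Big(2\pi|\xi|\sqrt{\log T}-\tfrac14w_T|\xi|\ell_T\Big)\ll T^{-50},
\]
and the remaining part is bounded by $2$. It follows that, up to an error $O(T^{-40})$ in $L^1$,
\begin{equation}\label{eq:location}
\text{the term \eqref{eq:term} has its spectrum in }|\la|\geq\tfrac12|\xi|\ell_T.
\end{equation}
Since $\ell_T/(2\Pi)>\sqrt{\log T}$ for large $T$, this proves the first half of \eqref{eq:blocks}.

For the second half, consider first the terms with $|\xi|>\frac1{10}$. Their sum is bounded, because both the full sum and the sum of the other terms are. So its Fourier transform is $O(T)$. By \eqref{eq:location} and $\kappa\geq50\pi/d$, its contribution to the integral is
\[
\ll T^{-19}+Te^{-\kappa\ell_T/20}\ll T^{-1/4}.
\]

Now fix one of the finitely many $\xi$ with $0<|\xi|\leq\frac1{10}$. Translates of $\Z$ have no such frequency. So on each piece, the terms with this $\xi$ add up to $e(\xi(\ell t+\beta_0+R_T(t)))\,c_\xi(X_t)$. By Proposition \ref{prop:model} ii), $c_\xi(X_t)$ depends only on $\tau(t)$ and $\om(n)$. Decompose it by \eqref{eq:mobius} into components indexed by sets $A$ with $m(A)\leq\delta(\xi)$.

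For each $A$, use the partition of Lemma \ref{lem:split} ii) with $\delta=\delta(\xi)$. On the cells of a class $D$, the component equals
\[
\sum_{n\in D}b_D\Big(\frac{t-t_0}\Delta-n\Big),
\]
where the functions $b_D$ are supported in $(0,1)$ and have uniformly bounded derivatives of every order. The Fourier transform of this sum has $L^1$ norm $\ll\int_0^1|\sum_{n\in D}e(nx)|\dd x$. Now sum over $D$, over $A$, and over the $B\ll T^{\delta(\xi)}\leq T^{|\xi|}$ pieces, and multiply by $e(\xi R_T)$. We find that the terms with frequency $\xi$ have a Fourier transform of total $L^1$ norm at most $T^{7|\xi|+o(1)}$. By \eqref{eq:location}, their contribution to the integral is
\[
\ll T^{-19}+T^{7|\xi|+o(1)}e^{-\kappa|\xi|\ell_T/2}\ll T^{-5|\xi|}\leq T^{-5/\Pi}.
\]
This completes the proof of \eqref{eq:blocks}.

\subsection*{Step 4: All heights}
There is a sequence $\Psi_1,\Psi_2,\dots$ of local statistics for which \eqref{eq:follows} implies \eqref{eq:follows} in general. Indeed, let $\p$ run through the compactly supported piecewise linear functions with rational vertices, and let $G$ run through these functions and the monomials. Convergence for this countable family gives convergence in distribution of all linear statistics, together with bounds for all their moments.

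Carry out Steps 1--3 with $\cF=\{\Psi_1,\dots,\Psi_\nu\}$ and $\ep=1/\nu$, and use the result for $T_\nu\leq T<T_{\nu+1}$. The powers of two $T_\nu$ are chosen independently of $R$, and so large that for $T\geq T_\nu$:
\begin{itemize}
\item the estimates \eqref{eq:stats} and \eqref{eq:blocks} hold, and $|\cE_T|\leq\sqrt{\log T}$;
\item for $i\leq\nu$, the integral of $|\Psi_i|$ over any single piece is at most $T/\nu$.
\end{itemize}
Put $N_R:=N_R^0$ on $[0,T_1)$, and extend $N_R$ to an odd function. For every tame $R$, the set $\cZ_R$ of its jumps is symmetric, avoids $0$, and satisfies Theorem \ref{thm:FS} ii).

Let $E_R:=N_R-\frac d\pi\theta-R$. Since $N_R^0-\Theta-R=\psi(\Theta+R+\frac12)$, we have
\begin{equation}\label{eq:ER}
E_R(t)=\tfrac12\eta(\CC)\operatorname{sgn}t+E^0_R(t)+\sum_{T\geq T_1}\big(\cE_T(t)-\cE_T(-t)\big),
\end{equation}
where $E_R^0$ is bounded and compactly supported, uniformly in $R$.

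Choose real even functions $D_k$, $k\geq0$, whose Fourier transforms form a smooth partition of unity, with $\ft{D_k}\geq0$ supported in $I_k:=\{k-1\leq|\la|\leq k+1\}$. Define the real odd functions
\[
f_k^R(t):=(D_k*E_R)(t)-\int_0^t\!\int D_k(x-z)\dd\eta(z)\dd x.
\]
We claim that there are constants $A$ and $C_k$, independent of $R$, such that $f_k=f_k^R$ satisfies
\begin{equation}\label{eq:K}
\operatorname{supp}\ft{f_k}\subset I_k,\qquad\|\ft{f_k}\|_1\leq Ae^{\kappa k},\qquad|f_k(t)|\leq C_k(1+|t|)^{-3}.
\end{equation}

The sign function in \eqref{eq:ER} combines with the integral against $\eta$ to give a Schwartz function, whose Fourier transform is
\[
\ft{D_k}(\la)\int\frac{1-e(-\la z)}{2\pi i\la}\dd\eta(z)\ll e^{\pi|\la|}.
\]
The term $E_R^0$ contributes a rapidly decreasing function with bounded Fourier transform. For the sum over $T$, the $L^1$ bound follows from the second half of \eqref{eq:blocks}. For the pointwise bound, note that all but finitely many $T$ have $\sqrt{\log T}\geq k+1$. For these, $D_k*\cE_T$ is $O(T^{-10})$ everywhere by the first half of \eqref{eq:blocks}, and it is $O_k(T^2|t|^{-10})$ for $|t|\geq4T$. Thus it is $O_k(T^{-1}(1+|t|)^{-3})$, which can be summed over $T$. This proves \eqref{eq:K}.

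\subsection*{The final step: making the spectrum discrete}
Let $\cK$ be the set of sequences $f=(f_k)_{k\geq0}$ of continuous real odd functions satisfying \eqref{eq:K}. It is convex. By Bernstein's inequality, it is compact for locally uniform convergence of each component. For periods $L_0<L_1<\cdots$ and $f\in\cK$, put
\[
F_k(t):=\sum_{n\in\Z}f_k(t-nL_k)=\frac1{L_k}\sum_{n\in\Z}\ft{f_k}\Big(\frac n{L_k}\Big)e\Big(\frac{nt}{L_k}\Big),\qquad R_k^f:=F_k-f_k.
\]
The functions $f_k'$ are also $O_k((1+|t|)^{-3})$, and the $\ft{f_k}$ are Lipschitz, uniformly on $\cK$. So we can fix the $L_k$ so large that, for all $f\in\cK$:
\begin{itemize}
\item[(a)] $|R_k^f|+|(R_k^f)'|\leq2^{-k-1}/L_k$ on $[-L_k/2,L_k/2]$;
\item[(b)] the Fourier coefficients of $F_k$ have absolute sum at most $2Ae^{\kappa k}$;
\item[(c)] $3A(k+1)e^{\kappa k+(k+1)w_T}\leq\sqrt{\log T}$ whenever $T^{30}\geq L_k$.
\end{itemize}
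Let $R^f:=\sum_kR_k^f$. It satisfies \eqref{eq:tame} with $R_T$ equal to the sum over $L_k\leq T^{30}$: the first condition follows from (b) and (c), and the second from (a). The bound $|(R^f)'|\leq\Theta'/2$ follows from \eqref{eq:tame} outside a fixed bounded interval. Inside that interval it follows from (a), if $L_0$ is large. Hence $R^f$ is tame.

By Step 4, $f\mapsto(f_k^{R^f})_{k\geq0}$ maps $\cK$ into itself. This map is continuous. Indeed, convergence in $\cK$ gives locally uniform convergence of $R^f$, by \eqref{eq:K} and (a). By \eqref{eq:NR}, $N_{R^f}$ then converges almost everywhere, and it obeys a uniform polynomial bound. Dominated convergence applies to each convolution with $D_k$. The Schauder--Tychonoff theorem now gives a fixed point $f$.

Put $R:=R^f$ and $\cZ:=\cZ_R$. Let $\p\in C_c^\infty(\R)$. Only finitely many $I_k$ meet the support of $\p$. Since $\sum_k\ft{D_k}=1$, the identities $f_k=f_k^R$ give
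\[
\sum_k\int f_k'\,\ft\p\dd t=\sum_{\ga\in\cZ}\ft\p(\ga)-\frac d\pi\int\theta'\,\ft\p\dd t-\int R'\,\ft\p\dd t-\int\ft\p\dd\eta.
\]
On the other hand, $R'=\sum_k(F_k'-f_k')$, and the partial sums of this series are $O(\sqrt{\log(|t|+2)})$. The terms $f_k'$ cancel, and we obtain
\[
-\sum_k\int F_k'\,\ft\p\dd t=\frac d\pi\int\theta'\,\ft\p\dd t+\int\ft\p\dd\eta-\sum_{\ga\in\cZ}\ft\p(\ga).
\]
Let $-a(\la)$ be the sum over $k$ of the coefficients of $e(\la t)$ in $F_k'$. Then the left side is $\sum_\la a(\la)\p(\la)$, and \eqref{eq:explicit} holds. Each $F_k'$ is a real even trigonometric polynomial with no constant term and with frequencies in $I_k$. Hence $a$ is real and even, it has locally finite support, and $a(0)=0$. Finally, (b) gives
\[
\sum_\la|a(\la)|e^{-c|\la|}\ll\sum_{k\geq0}(k+1)e^{(\kappa-c)k}<\infty\qquad(c>\kappa).
\]
This proves Theorem \ref{thm:FS}. \qed

\end{document}
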